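\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\NN}{\mathfrak N}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Fifth-order mKdV in the energy space]{A short proof of well-posedness for the periodic fifth-order modified KdV equation in the energy space}
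\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the fifth-order modified Korteweg--de Vries equation on the circle. Kwak and Lee proved that it is well-posed in $H^s(\T)$, $s\ge2$, by the short-time Fourier restriction norm method. Kato and Tsugawa later reached $s\ge\frac32$ by three successive normal form reductions.

We give a short, self-contained proof of the theorem of Kwak and Lee. It rests on two modified energies, each with one explicit quartic correction. The first controls the frequency tails of a solution, and the second controls the $L^2$ distance between two solutions. Both are estimated with the mean value theorem, Young's inequality and integration by parts. The solutions are global and are unique in $C_tH^2$. Their membership in the short-time space is deduced afterwards.
\end{abstract}

\maketitle
\tableofcontents

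\section{Introduction}

\subsection{Model description}
The modified Korteweg--de Vries (mKdV) equation belongs to a hierarchy of completely integrable flows. The next flow in this hierarchy is the case $(c_1,c_2,c_3,c_4)=(40,10,10,-30)$ of
\begin{equation}\label{eq:main}
\begin{cases}
\pt u-\px^5u+c_1u\,\px u\,\px^2u+c_2u^2\px^3u+c_3(\px u)^3+c_4u^4\px u=0,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $u$ is real-valued and $x\in\T=\R/2\pi\Z$. Kwak and Lee \cite{KL} consider real coefficients satisfying
\begin{equation}\label{eq:coef}
\frac{c_1}4=c_2=c_3
\end{equation}
and $c_4=-\frac3{160}c_1^2$. We only need \eqref{eq:coef}. With $\lambda=c_1/4$ and $\nu=-c_4/5$, the equation is then the Hamiltonian system
\begin{equation}\label{eq:ham}
\pt u=\px\nabla\HH(u),\qquad \HH(u)=\int_\T\Big(\frac12u_{xx}^2+\frac\lambda2u^2u_x^2+\frac\nu6u^6\Big),
\end{equation}
whose energy space is $H^2(\T)$. The nonlinearity contains three derivatives, and on the circle there is no local smoothing to absorb them.

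\subsection{Main theorem}
Write \eqref{eq:main} as $\pt u=\px^5u+\NN(u)$. The map $\NN:H^2\to H^{-1}$ is continuous, see Section \ref{sec:reform}.

\begin{defn}\label{def:sol}
A solution on an interval $I\ni0$ is a function $u\in C(I;H^2(\T))$ such that
\[
u(t)=e^{t\px^5}u_0+\int_0^te^{(t-t')\px^5}\NN(u(t'))\,dt',\qquad t\in I.
\]
Equivalently, $u(0)=u_0$, and each Fourier coefficient of $u$ is $C^1$ in time and satisfies $\pt\wh u(n)=in^5\wh u(n)+\wh{\NN(u)}(n)$.
\end{defn}

The short-time space $F^s(T)$ of \cite{KL}, which appears in the last part of the theorem, is recalled in Section \ref{sec:spaces}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:coef}, and let $s\ge2$ and $u_0\in H^s(\T)$.
\begin{enumerate}
\item \emph{(Existence)} Equation \eqref{eq:main} has a solution $u\in C(\R;H^s(\T))$.
\item \emph{(Uniqueness)} Any solution with datum $u_0$ on an interval $I\ni0$ agrees with $u$ on $I$.
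\item \emph{(Continuous dependence)} For every $T>0$, the map $u_0\mapsto u$ is continuous from $H^s(\T)$ to $C([-T,T];H^s(\T))$.
\item \emph{(Short-time regularity)} For every $T>0$ and every $\eta\in C^\infty(\R)$ supported in $[-T,T]$,
\begin{equation}\label{eq:result}
\eta(t)\sum_{n\in\Z}e^{i(nx-20n\int_0^t\norm{u(t')}_{L^4}^4dt')}\,\wh u(t,n)\in F^s(T)\cap C([-T,T];H^s(\T)).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of \cite{KL} asserts, for $s\ge2$ and $c_4=-\frac3{160}c_1^2$, local existence, uniqueness in a subclass of $C([-T,T];H^s)$, property \eqref{eq:result}, and continuity of the flow on the level sets of $\int u_0^2$ and $\int (\px u_0)^2+u_0^4$. Theorem \ref{thm:main} contains all of these statements, as well as the global result in $H^2$ that is derived from them in \cite{KL}.
\end{rem}

\subsection{About literature}
On the line, Kwon \cite{Kwon2} solved the fifth-order mKdV equation in $H^s$, $s\ge\frac34$, by contraction. On the circle, Kwak \cite{Kwak} obtained local well-posedness for $s>2$. He combined frequency-localized modified energies with the short-time spaces of Ionescu, Kenig and Tataru \cite{IKT}. Kwak and Lee \cite{KL} reached $s=2$ by adding a modulation weight to these spaces. Their argument builds on the multilinear and energy estimates of \cite{Kwak}, on a rescaling to small data, and on the prior existence of smooth solutions.

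The closest later work is that of Kato and Tsugawa \cite{KT}. They prove unconditional local well-posedness for $s\ge\frac32$ for a larger family of coefficients, and global well-posedness in $H^2$ under \eqref{eq:coef}. Thus parts (1)--(3) of Theorem \ref{thm:main} are known from \cite{KT}, locally in time if $s>2$. Their proof applies the normal form reduction three times. It requires lower bounds for quintic and septic phase functions and several cancellations among the resonant terms of these orders.

The contribution of the present paper is a simpler proof. It does not cover the range $\frac32\le s<2$ or the non-Hamiltonian equations of \cite{KT}. It uses no result from the papers above and no complete integrability, and the only resonance function that occurs is the one with four frequencies.

\subsection{Idea of proofs}
Galerkin approximations of \eqref{eq:ham} conserve $\norm u_{L^2}$ and $\HH$, so they are bounded in $H^2$. It then suffices to prove that their frequency tails stay small and that solutions are unique. Existence and continuous dependence both follow by compactness.

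Let $n_1+\dots+n_4=0$ and $p_j=n_1^j+\dots+n_4^j$. The symbol of the cubic nonlinearity is a multiple of $n_4p_2$, while the resonance function is $p_5=\frac56p_2p_3$. The factor $p_2$ therefore cancels when we divide one by the other, and the two corrections have the symbols
\[
\frac{\sum_jn_jm(n_j)}{\sum_jn_j^3}\qquad\text{and}\qquad\frac1{(n_1+n_3)(n_1+n_4)}.
\]
The first corrects a weighted norm $\sum m(n)|\wh u(n)|^2$. It is an average of a third derivative, so it is smooth even across the resonant set. The second corrects the squared $L^2$ norm of a difference. In each case the new terms appear to lose one derivative. That derivative is recovered by a symmetry in the first case and by an integration by parts in the second, so no further correction is needed. Part (4) follows from the tail bounds and an interpolation in the modulation variable.

The individual devices have the following origins. Dividing by the resonance function and estimating the quotient by mean value arguments comes from the $I$-method \cite{CKSTT}. Koch and Tataru \cite{KoT} used such corrections with general slowly varying weights. Our one-parameter family of weights plays the role of a frequency envelope \cite{Tao}, as do the weights in \cite{KVZ}. Kwon \cite{Kwon1} used modified energies to remove the derivative loss in the fifth-order KdV equation. For the periodic mKdV equation, Molinet, Pilod and Vento \cite{MPV} used modified energies and deduced continuity of the flow from uniqueness and compactness. The removal of the worst resonance by $L^2$ conservation goes back to Bourgain \cite{Bourgain}, and it appears, together with the factorization of $p_5$, in \cite{Kwak,KL,KT}. The corrector in Section \ref{sec:short} is a normal form in the sense of Shatah \cite{Shatah}.

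\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and proves the multiplier bounds. Section \ref{sec:est} contains the two energy estimates and the short-time estimate. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
$\;$

\noindent$\bullet$ Implicit constants may depend on $s$, $\lambda$ and $\nu$.

\smallskip
\noindent$\bullet$ The circle carries the measure $dx/2\pi$. We write $\wh g(n)=\int_\T e^{-inx}g$, $\norm g=\norm g_{L^2}$ and $(g,h)=\sum_n\wh g(n)\wh h(-n)$. Further, $\bra\xi=(1+\xi^2)^{1/2}$, $J=(1-\px^2)^{1/2}$ and $\norm g_{H^s}=\norm{J^sg}$. We use freely that $H^1$ and $H^2$ are algebras, that multiplication maps $H^1\times H^{-1}$ to $H^{-1}$, and that
\begin{equation}\label{eq:wiener}
\norm g_{W^{1,\infty}}\les\sum_n\bra n|\wh g(n)|\les\norm g_{H^2}.
\end{equation}

\smallskip
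\noindent$\bullet$ Let $\Gamma_\ell=\{n\in\Z^\ell:n_1+\dots+n_\ell=0\}$. On $\Gamma_\ell$, the numbers $\bra{n_j}$ in decreasing order are denoted by $N_1\ge N_2\ge\dots\ge N_\ell$, so that $N_1\sim N_2$. We set
\[
\Lambda(M;g_1,\dots,g_\ell)=\sum_{\Gamma_\ell}M(n)\,\wh g_1(n_1)\cdots\wh g_\ell(n_\ell).
\]
This is real if the $g_j$ are real and $M$ is real and even.

\smallskip
\noindent$\bullet$ For real $n_1,\dots,n_4$ with sum zero, we put
\[
p_j=n_1^j+n_2^j+n_3^j+n_4^j,\qquad \sigma_2=n_1+n_2,\quad\sigma_3=n_1+n_3,\quad\sigma_4=n_1+n_4.
\]
A function of such quadruples is also regarded as a function of $\bn=(n_1,n_2,n_3)\in\R^3$.

\subsection{Reformulation of the equation}\label{sec:reform}
Under \eqref{eq:coef}, the product rule gives
\begin{equation}\label{eq:N}
\NN(u)=-\frac\lambda3\px^3(u^3)+\lambda\px(uu_x^2)+\nu\px(u^5).
\end{equation}
Hence $\NN:H^2\to H^{-1}$ is continuous and bounded on bounded sets. Symmetrizing the symbol of the cubic part, we find $\NN(u)=\CC(u,u,u)+\nu\px(u^5)$, where $\CC$ is the symmetric trilinear map
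\begin{equation}\label{eq:C}
\wh{\CC(g_1,g_2,g_3)}(\xi)=\frac{i\lambda}6\,\xi\sum_{n_1+n_2+n_3=\xi}p_2(\bn)\,\wh g_1(n_1)\wh g_2(n_2)\wh g_3(n_3).
\end{equation}
Equivalently,
\begin{equation}\label{eq:Cdual}
(\CC(g_1,g_2,g_3),g_4)=-\frac{i\lambda}6\Lambda(n_4p_2;g_1,g_2,g_3,g_4).
\end{equation}
A quadrilinear sum with symbol $O(N_1^3)$, such as this one, converges absolutely on $H^2$ functions, because $N_1\sim N_2$. Since $n_1+\dots+n_4=0$, symmetrization gives
\begin{equation}\label{eq:orth}
(\CC(g,g,g),g)=0,\qquad(\NN(g),g)=0\qquad(g\in H^2).
\end{equation}
For a solution $u$ we have $\pt|\wh u(n)|^2=2\operatorname{Re}\big[\wh{\NN(u)}(n)\wh u(-n)\big]$. Integrating in time and summing in $n$, we see from \eqref{eq:orth} that \emph{every solution conserves $\norm{u(t)}$}.

\subsection{Function spaces}\label{sec:spaces}
Fix $s\ge2$. For $K\in\{1,2,4,\dots\}$ define
\[
m_K(\xi)=\bra\xi^3\Big(\frac{1+\xi^2}{K^2+\xi^2}\Big)^{s}\sim\bra\xi^3\min\Big(1,\frac{\bra\xi}K\Big)^{2s},\qquad
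\norm g_{(K)}^2=\sum_nm_K(n)|\wh g(n)|^2.
\]
Uniformly in $K$, the even function $m=m_K$ satisfies
\begin{equation}\label{eq:m}
\Big(\frac{\bra\xi}{\bra{\xi'}}\Big)^3\le\frac{m(\xi)}{m(\xi')}\le\Big(\frac{\bra\xi}{\bra{\xi'}}\Big)^{3+2s}\quad(|\xi'|\le|\xi|),\qquad
|m^{(j)}(\xi)|\les\frac{m(\xi)}{\bra\xi^{j}}\quad(j\le4).
\end{equation}
Summing geometric series over $K\le\bra n$ and $K>\bra n$, and using $2s>3$, we get
\begin{equation}\label{eq:sumK}
\sum_KK^{2s-3}\norm g_{(K)}^2\sim\norm g_{H^s}^2.
\end{equation}

The remaining definitions are those of \cite{KL}, and are needed only for part (4) of the theorem. Let $\eta_0$ be a smooth bump function, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\chi_0=\eta_0$ and $\chi_k=\eta_0(\cdot/2^k)-\eta_0(\cdot/2^{k-1})$ for $k\ge1$. Let $P_k$ be the spatial multiplier with symbol $\chi_k$, and let $P_{\le k}=P_0+\dots+P_k$. Set
\[
\mu(n)=n^5+d_1n^3+d_2n,\qquad d_1=\lambda\norm{u_0}^2,\qquad d_2\in\R.
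\]
For $c_1=40$ this is the constant $d_1=10\norm{u_0}_{L^2}^2$ of \cite{KL}, whose Fourier-side equation is written in the normalization used here. The value of $d_2$ will not matter. With $\widetilde g$ the space-time Fourier transform, define
\[
\norm g_{X_k}=\sum_{j\ge0}2^{j/2}\beta_{j,k}\norm{\chi_j(\tau-\mu(n))\widetilde g}_{L^2_\tau\ell^2_n},\qquad
\norm h_{F_k}=\sup_{t_0\in\R}\norm{\eta_0(2^{2k}(t-t_0))h}_{X_k},
\]
where $\beta_{j,0}=1$ and $\beta_{j,k}=1+2^{(j-5k)/4}$ for $k\ge1$. We use these norms without restricting the frequency support. The norm $\norm{P_kv}_{F_k(T)}$ is the infimum of the $F_k$ norms of the extensions of $P_kv|_{[-T,T]}$ to $\R$ with spatial frequencies of size $2^k$. Finally, $F^s(T)$ is defined by the condition $\sum_k2^{2sk}\norm{P_kv}_{F_k(T)}^2<\infty$.

\subsection{Multiplier estimates}

\begin{lem}\label{lem:id}
Let $f$ be smooth and odd. For real $n_1,\dots,n_4$ with sum zero, put
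\begin{equation}\label{eq:q}
q_f=\frac1{48}\int_{[-1,1]^3}f'''\Big(\frac{\theta_2\sigma_2+\theta_3\sigma_3+\theta_4\sigma_4}2\Big)\,d\theta.
\end{equation}
Then $q_f$ is even and symmetric in $(n_1,\dots,n_4)$, and
\begin{equation}\label{eq:id}
\sum_{j=1}^4f(n_j)=p_3\,q_f,\qquad p_3=3\sigma_2\sigma_3\sigma_4,\qquad p_5=\frac56p_2p_3.
\end{equation}
If $f(\xi)=\xi\,m(\xi)$ with $m=m_K$, and $N\ge1$, then uniformly in $K$
\begin{equation}\label{eq:qbound}
|q_f(\bn)|\les m(N)N^{-2},\qquad|\nabla q_f(\bn)|\les m(N)N^{-3}\qquad\text{for }\bn\in[-N,N]^3.
\end{equation}
\end{lem}

\begin{proof}
Permuting the $n_j$, or changing all their signs, only permutes the $\sigma_j$ and changes signs among them. This leaves \eqref{eq:q} unchanged.

At the four vertices of the cube with $\theta_2\theta_3\theta_4=1$, the argument of $f'''$ takes the values $n_1,\dots,n_4$. At the other four it takes the values $-n_1,\dots,-n_4$. Three applications of the fundamental theorem of calculus therefore give $\sum f(n_j)=3\sigma_2\sigma_3\sigma_4\,q_f$. For $f=\xi^3$ we have $q_f=1$, and for $f=\xi^5$ we have $q_f=\frac56(\sigma_2^2+\sigma_3^2+\sigma_4^2)=\frac56p_2$. This proves \eqref{eq:id}.

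If $\bn\in[-N,N]^3$, the argument of $f'''$ has modulus at most $\max|n_j|\le3N$. For $|\xi|\le3N$, \eqref{eq:m} gives $|f'''(\xi)|\les m(N)N^{-2}$ and $|f''''(\xi)|\les m(N)N^{-3}$. Hence \eqref{eq:qbound} follows from \eqref{eq:q}.
\end{proof}

The correction for differences has the symbol
\[
\kappa=\frac1{\sigma_3\sigma_4}\quad\text{if }\sigma_3\sigma_4\ne0,\qquad\kappa=0\quad\text{otherwise}.
\]
On $\Gamma_4$ it is real and even, $|\kappa|\le1$, and it is invariant under $n_1\leftrightarrow n_2$ and under $n_3\leftrightarrow n_4$.

\begin{lem}\label{lem:kappa}
For $g\in H^{-1}$ and $h,z\in H^2$,
\begin{align}
|\Lambda(\kappa;h,h,g,z)|&\les\norm h^2\norm g_{H^{-1}}\norm z_{H^2},\label{eq:k1}\\
|\Lambda(\kappa;g,h,z,z)-(J^{-2}g,z^2h)|&\les\norm g_{H^{-3}}\norm h\,\norm z_{H^2}^2.\label{eq:k2}
\end{align}
\end{lem}

\begin{proof}
Let $\omega=\one_{\sigma_3\sigma_4\ne0}(|\sigma_3|^{-1}+|\sigma_4|^{-1})$. Nonnegative sequences $b_1,\dots,b_4$ satisfy
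\begin{equation}\label{eq:young}
\sum_{\Gamma_4}\omega\prod_{j=1}^4b_j(n_j)\les\norm{b_1}_{\ell^2}\norm{b_2}_{\ell^2}\norm{b_3}_{\ell^2}\norm{b_4}_{\ell^1}.
\end{equation}
Indeed, the term $|\sigma_3|^{-1}$ contributes at most
\[
\sum_{\sigma\ne0}|\sigma|^{-1}(b_1*b_3)(\sigma)\,(b_2*b_4)(-\sigma)\les\norm{b_1*b_3}_{\ell^\infty}\norm{b_2*b_4}_{\ell^2},
\]
and the term $|\sigma_4|^{-1}$ is the same with $b_1$ and $b_2$ exchanged. Next, $n_3-n_4=\sigma_3-\sigma_4$ gives $\bra{n_3}\le\bra{n_4}+|\sigma_3|+|\sigma_4|$, and so
\begin{equation}\label{eq:komega}
|\kappa|\bra{n_3}\le2\omega\bra{n_4}.
\end{equation}
Together with \eqref{eq:young} and \eqref{eq:wiener}, this proves \eqref{eq:k1}.

The form in \eqref{eq:k2} has symbol $\kappa-\bra{n_1}^{-2}$. By symmetry we may assume $|n_3|\ge|n_4|$. We claim that
\[
\bra{n_1}^3\big|\kappa-\bra{n_1}^{-2}\big|\les\omega\bra{n_3}^2\bra{n_4}+\bra{n_3}.
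\]
If $|n_1|\le2|n_3|$, this follows from \eqref{eq:komega}. If $|n_1|>2|n_3|$, then $|\sigma_3\sigma_4|\sim\bra{n_1}^2$ and
\[
|\sigma_3\sigma_4-\bra{n_1}^2|=|n_1(n_3+n_4)+n_3n_4-1|\les\bra{n_1}\bra{n_3},
\]
which again gives the claim. Now apply \eqref{eq:young} to the first term of the claim. Apply Young's inequality to the second, with $\bra n^{-3}\wh g$ and $\wh h$ in $\ell^2$. In view of \eqref{eq:wiener}, this proves \eqref{eq:k2}.
\end{proof}

\section{Energy and short-time estimates}\label{sec:est}

\subsection{Energy estimates for approximate solutions}
Let $\Pi_L$ be the projection onto the frequencies $|n|\le L$. Consider the following ordinary differential equation for real trigonometric polynomials of degree at most $L$:
\begin{equation}\label{eq:gal}
\pt u=\px^5u+\Pi_L\NN(u)=\px\Pi_L\nabla\HH(u),\qquad u(0)=\Pi_Lu_0.
\end{equation}

\begin{prop}\label{prop:tail}
Let $\norm{u_0}_{H^2}\le R$. The solution of \eqref{eq:gal} is global, and
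\begin{equation}\label{eq:tail}
\norm{u(t)}_{H^2}\le C,\qquad\norm{u(t)}_{(K)}\le Ce^{C|t|}\norm{u_0}_{(K)}\qquad(t\in\R),
\end{equation}
where $C$ depends on $R,s,\lambda,\nu$, but not on $K$ or $L$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $R$. The norm $\norm u$ is conserved by \eqref{eq:orth}, so $u$ is global. The Hamiltonian is conserved because $(\Pi_L\nabla\HH,\px\Pi_L\nabla\HH)=0$. Since $\norm u_{L^\infty}\les\norm u^{3/4}\norm u_{H^2}^{1/4}$ and $\norm{u_x}^2\le\norm u\norm u_{H^2}$,
\[
\big|\HH(u)-\tfrac12\norm{u_{xx}}^2\big|\les\norm u^{5/2}\norm u_{H^2}^{3/2}+\norm u^5\norm u_{H^2}.
\]
The first bound in \eqref{eq:tail} follows.

\smallskip
\noindent\textbf{The modified energy.} Write $m=m_K$, $f(\xi)=\xi m(\xi)$ and $q=q_f$, and let $\Lambda_\ell(M)=\Lambda(M;u,\dots,u)$ with $\ell$ entries. Define
\[
E=\norm u_{(K)}^2+\frac\lambda{10}\Lambda_4(q)+A\,m(0)\norm u^2.
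\]
To estimate a multilinear sum, we place the two largest frequencies in $\ell^2$, using $N_1\sim N_2$, and the others in $\ell^1$, using \eqref{eq:wiener}. In this way \eqref{eq:qbound} gives $|\Lambda_4(q)|\les\norm{J^{-1}u}_{(K)}^2$. For any $n_0\ge1$, \eqref{eq:m} implies
\[
\norm{J^{-1}u}_{(K)}^2\le n_0^{-2}\norm u_{(K)}^2+\bra{n_0}^{3+2s}m(0)\norm u^2,\qquad m(0)\norm u^2\le\norm u_{(K)}^2.
\]
We can therefore choose $n_0$, and then $A$, independently of $K$ and $L$, so that $E\sim\norm u_{(K)}^2$. The same placement of frequencies shows that, for $\ell=6,8$,
\begin{equation}\label{eq:good}
|M|\les m(N_1)N_3\ \text{ on }\Gamma_\ell\quad\Longrightarrow\quad|\Lambda_\ell(M)|\les\norm u_{(K)}^2.
\end{equation}

\smallskip
\noindent\textbf{Its derivative.} By \eqref{eq:Cdual} and symmetrization,
\begin{align*}
\frac d{dt}\norm u_{(K)}^2&=-\frac{i\lambda}{12}\Lambda_4\Big(p_2\sum_{j=1}^4f(n_j)\Big)-\frac{i\nu}3\Lambda_6\Big(\sum_{j=1}^6f(n_j)\Big),\\
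\frac d{dt}\Lambda_4(q)&=i\Lambda_4(qp_5)+4\Lambda(q;u,u,u,\Pi_L\NN(u)).
\end{align*}
By \eqref{eq:id} we have $qp_5=\frac56p_2\sum f(n_j)$, so the quartic terms cancel in $E'$. Put $\bn=(n_1,n_2,n_3)$, $\bn'=(n_4,n_5,n_6)$ and $\xi=-(n_1+n_2+n_3)$. Using \eqref{eq:C}, we are left with
\begin{equation}\label{eq:Eprime}
E'=-\frac{i\nu}3\Lambda_6\Big(\sum_{j=1}^6f(n_j)\Big)+\frac{2i\lambda\nu}5\Lambda_8\big(\one_{|\xi|\le L}\,\xi\,q(\bn)\big)+\frac{i\lambda^2}{15}\Lambda_6\big(\one_{|\xi|\le L}\,\xi\,q(\bn)p_2(\bn')\big).
\end{equation}
We check that \eqref{eq:good} applies to each term.

In the first term, suppose that $n_1,n_2$ are the two largest frequencies. Since $f$ is odd and $|f'|\les m$, we have $|f(n_1)+f(n_2)|\les m(N_1)|n_1+n_2|\les m(N_1)N_3$. Each other $|f(n_j)|$ is at most $m(N_1)N_3$. In the second term, $|\xi q(\bn)|\les m(N_1)N_1^{-1}$ by \eqref{eq:qbound}.

In the third term, exchanging $\bn$ and $\bn'$ replaces $\xi$ by $-\xi$. We may thus replace the symbol by $\frac12\one_{|\xi|\le L}\,\xi B$, where
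\[
B=q(\bn)p_2(\bn')-q(\bn')p_2(\bn).
\]
By \eqref{eq:qbound}, $|B|\les m(N_1)$. If the two largest frequencies lie in the same triple, then the other triple shows that $|\xi|\le3N_3$, and so $|\xi B|\les m(N_1)N_3$. Otherwise, since $B$ is symmetric within each triple, we may assume that they are $n_1$ and $n_4$. Then $|\bn+\bn'|\les N_3$. As $q$ and $p_2$ are even,
\[
B=q(\bn)\big[p_2(-\bn')-p_2(\bn)\big]+\big[q(\bn)-q(-\bn')\big]p_2(\bn).
\]
The mean value theorem on $[-N_1,N_1]^3$ and \eqref{eq:qbound} give $|B|\les m(N_1)N_1^{-1}N_3$. Since $|\xi|\le3N_1$, we again have $|\xi B|\les m(N_1)N_3$.

Hence $|E'|\les\norm u_{(K)}^2\sim E$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Energy estimate for differences}

\begin{prop}\label{prop:diff}
Let $u,v$ be solutions on an interval $I\ni0$, both bounded by $R$ in $H^2$, with $\norm{u(0)}=\norm{v(0)}$. Then, with $C$ depending only on $R,\lambda,\nu$,
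\[
\norm{u(t)-v(t)}\le Ce^{C|t|}\norm{u(0)-v(0)}\qquad(t\in I).
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $R$. Put
\[
w=u-v,\qquad z=u+v,\qquad W=\NN(u)-\NN(v),\qquad Z=\NN(u)+\NN(v).
\]
Then $\pt w=\px^5w+W$ and $\pt z=\px^5z+Z$, with $W$ and $Z$ bounded in $H^{-1}$. By \eqref{eq:N},
\[
W=\px^3(\alpha w)+\px\big(\lambda vz_xw_x+\lambda u_x^2w+\nu Gw\big),\qquad\alpha=-\frac\lambda3(u^2+uv+v^2),\quad G=\sum_{j=0}^4u^jv^{4-j}.
\]
The functions $\alpha$ and $G$ are bounded in $H^2$, and $vz_x$ and $u_x^2$ are bounded in $H^1$. The expression in the second pair of parentheses is therefore $O(\norm w)$ in $H^{-1}$. Since $J^{-2}\px^3=-\px+J^{-2}\px$, we obtain
\begin{equation}\label{eq:W}
\norm W_{H^{-3}}\les\norm w,\qquad\norm{J^{-2}W+\px(\alpha w)}\les\norm w.
\end{equation}

\smallskip
\noindent\textbf{The modified energy.} Define
\[
E=\norm w^2+\frac\lambda{20}\Lambda(\kappa;w,w,z,z)+A\norm w_{H^{-3}}^2.
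\]
By \eqref{eq:k2} and interpolation,
\[
|\Lambda(\kappa;w,w,z,z)|\les\norm w_{H^{-2}}\norm w\le\norm w_{H^{-3}}^{2/3}\norm w^{4/3}.
\]
Hence $E\sim\norm w^2$ once $A$ is large enough. It remains to prove that $|E'|\les\norm w^2$.

\smallskip
\noindent\textbf{Its derivative.} We differentiate each summand in the Fourier series defining $E$. The resulting series converge absolutely, with bounds uniform in $t$, because $w,z\in H^2$, $W,Z\in H^{-1}$, $|\kappa|\le1$, and, by \eqref{eq:id},
\begin{equation}\label{eq:kp5}
\kappa p_5=\tfrac52\one_{\sigma_3\sigma_4\ne0}\,\sigma_2p_2=O(N_1^3).
\end{equation}
By Fubini's theorem, $E$ is Lipschitz in $t$ and the identities below hold almost everywhere.

First, $\frac d{dt}\norm w_{H^{-3}}^2=2(W,J^{-6}w)=O(\norm w^2)$ by \eqref{eq:W}. Next,
\[
\CC(u,u,u)-\CC(v,v,v)=\tfrac34\CC(w,z,z)+\tfrac14\CC(w,w,w),
\]
and the last term is orthogonal to $w$ by \eqref{eq:orth}. Using \eqref{eq:Cdual} and symmetrizing in the two copies of $w$, we get
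\[
\frac d{dt}\norm w^2=2(W,w)=-\frac{i\lambda}8\Lambda(\sigma_2p_2;w,w,z,z)+\nu\int_\T G_xw^2.
\]
The integral is $O(\norm w^2)$. Finally,
\[
\frac d{dt}\Lambda(\kappa;w,w,z,z)=i\Lambda(\kappa p_5;w,w,z,z)+2\Lambda(\kappa;W,w,z,z)+2\Lambda(\kappa;w,w,Z,z).
\]
The last term is $O(\norm w^2)$ by \eqref{eq:k1}. In view of \eqref{eq:kp5}, we arrive at
\begin{equation}\label{eq:Ediff}
E'=-\frac{i\lambda}8\Lambda(\one_{\sigma_3\sigma_4=0}\,\sigma_2p_2;w,w,z,z)+\frac\lambda{10}\Lambda(\kappa;W,w,z,z)+O(\norm w^2).
\end{equation}

\smallskip
\noindent\textbf{The resonant term.} Let $\gamma_n=\wh w(n)\wh z(-n)$ and $S_j=\sum_nn^j\gamma_n$ for $0\le j\le3$. On the set $\sigma_3=0$ we have $n_3=-n_1$, $n_4=-n_2$ and $\sigma_2p_2=2(n_1+n_2)(n_1^2+n_2^2)$. This set contributes $4(S_0S_3+S_1S_2)$, and so does the set $\sigma_4=0$. Their intersection consists of the points $(n,n,-n,-n)$. Thus
\[
\Lambda(\one_{\sigma_3\sigma_4=0}\,\sigma_2p_2;w,w,z,z)=8\Big(S_0S_3+S_1S_2-\sum_nn^3\gamma_n^2\Big).
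\]
By conservation of the $L^2$ norm, $S_0=\norm u^2-\norm v^2=0$. The other two terms are $O(\norm w^2\norm z_{H^2}^2)$.

\smallskip
\noindent\textbf{The remaining term.} By \eqref{eq:k2} and \eqref{eq:W},
\[
\Lambda(\kappa;W,w,z,z)=-(\px(\alpha w),z^2w)+O(\norm w^2).
\]
An integration by parts gives
\[
(\px(\alpha w),z^2w)=\frac12\int_\T\big(\alpha_xz^2-\alpha(z^2)_x\big)w^2=O(\norm w^2).
\]
Hence $|E'|\les\norm w^2\sim E$, and we conclude by Gronwall's inequality.
\end{proof}

\subsection{Short-time estimate}\label{sec:short}
This subsection is used only for part (4) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:short}
Let $u$ be a solution on $[-T,T]$, let $y\in C^1([-T,T];\R)$, and let $\eta\in C^\infty(\R)$ be supported in $[-T,T]$. Put $V(t,x)=\eta(t)u(t,x-y(t))$, extended by zero to all $t\in\R$. Then $\norm{P_kV}_{F_k}<\infty$ for every $k$, and for $k\ge5$ and $N=2^k$,
\[
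\norm{P_kV}_{F_k}\les\varepsilon:=N^{-3/2}\sup_{|t|\le T}\norm{u(t)}_{(N)}.
\]
The constant may depend on $\sup_t\norm{u(t)}_{H^2}$, $y$, $\eta$ and $d_2$, but not on $k$.
\end{prop}

\begin{proof}
Let $\DD=\pt-\px^5+d_1\px^3-d_2\px$, whose symbol is $i(\tau-\mu(n))$.

\smallskip
\noindent\textbf{Two bounds for the $F_k$ norm.} Let $1\le M\le N^5$. Then $\beta_{j,k}\le2\max(1,2^j/M)^{1/4}$. Splitting the sum over $j$ at $2^j=M$, we get
\[
\norm g_{X_k}\les M^{1/2}\norm g_{L^2_{t,x}}+M^{-1/2}\norm{\DD g}_{L^2_{t,x}}.
\]
Take $g=\eta_0(N^2(t-t_0))h$, which lives on a time interval of length $O(N^{-2})$. The choices $M=N^2$ and $M=N^4$ give
\begin{align}
\norm h_{F_k}&\les\norm h_{L^\infty_tL^2_x}+N^{-2}\norm{\DD h}_{L^\infty_tL^2_x},\label{eq:F1}\\
\norm h_{F_k}&\les N\norm h_{L^\infty_tL^2_x}+N^{-3}\norm{\DD h}_{L^\infty_tL^2_x}.\label{eq:F2}
\end{align}
In particular $\norm{P_kV}_{F_k}<\infty$ for every $k$.

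Now let $k\ge5$ and $U=P_ku$. Below, $O(\cdot)$ refers to the norm of $L^\infty([-T,T];L^2)$. We shall find $r$, with spatial frequencies $|n|\les N$, such that
\begin{equation}\label{eq:split}
U-r=O(\varepsilon),\qquad\DD(U-r)=O(N^2\varepsilon),\qquad r=O(N^{-1}\varepsilon),\qquad\DD r=O(N^3\varepsilon).
\end{equation}
These four bounds survive the operation $h\mapsto\eta(t)h(t,x-y(t))$, since its commutator with $\DD$ involves only $\eta'h$ and $y'\px h$. The proposition then follows by applying \eqref{eq:F1} to the image of $U-r$ and \eqref{eq:F2} to the image of $r$.

\smallskip
\noindent\textbf{The equation for $U$.} Let $u_\flat=P_{\le k-5}u$ and $u_\sharp=u-u_\flat$. Their frequencies satisfy $|n|\le N/16$ and $|n|\ge N/32$, respectively. Hence $P_k\NN(u_\flat)=0$ and $U=P_ku_\sharp$. By \eqref{eq:wiener} and the definition of $\varepsilon$, both pieces are bounded in $W^{1,\infty}$, and
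\[
u_\sharp=O(\varepsilon),\qquad\px u_\sharp=O(N\varepsilon),\qquad\norm{u_\sharp}_{L^\infty}\les N^{-1}.
\]
It follows that $uu_x^2-u_\flat(\px u_\flat)^2$ and $u^5-u_\flat^5$ are $O(N\varepsilon)$, and that $u^3-u_\flat^3=3u_\flat^2u_\sharp+O(N^{-1}\varepsilon)$. The operator $P_k\px^3$ is convolution on $\R$ with $N^4\phi(Nx)$ for a fixed Schwartz function $\phi$. Its commutator with the Lipschitz function $u_\flat^2$ therefore has norm $\les N^2$ on $L^2$. So \eqref{eq:N} gives
\[
P_k\NN(u)=-\lambda u_\flat^2\,\px^3U+O(N^2\varepsilon).
\]
Let $\rho$ be the mean-zero function with $5\rho_x=\lambda(u_\flat^2-\norm{u_\flat}^2)$. We have $d_1=\lambda\norm{u(t)}^2$, which differs from $\lambda\norm{u_\flat}^2$ by $\les N^{-1}$. Thus
\begin{equation}\label{eq:DU}
\DD U=-5\rho_x\,\px^3U+O(N^2\varepsilon).
\end{equation}

\smallskip
\noindent\textbf{The corrector.} The function $\rho$ has frequencies $|n|\le N/8$ and is bounded in $W^{2,\infty}$. Hence $\norm{\px^j\rho}_{L^\infty}\les N^{j-2}$ for $2\le j\le5$. Since $\pt u$ is bounded in $H^{-3}$, we also have
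\[
\norm{\pt\rho}_{L^\infty}\les\norm{\pt(u_\flat^2)}_{L^1}\les\norm{\pt u_\flat}\les N^3.
\]
Set $r=\rho\,\px^{-1}U$, so that $r=O(N^{-1}\varepsilon)$. By Leibniz's rule,
\[
\DD r=-5\rho_x\,\px^3U+\rho\,\px^{-1}\DD U+(\pt\rho)\,\px^{-1}U-\sum_{j=2}^5\binom5j\px^j\rho\;\px^{4-j}U+[d_1\px^3-d_2\px,\rho]\,\px^{-1}U.
\]
Here $\DD U$ has frequencies $|n|\sim N$, and it is $O(N^3\varepsilon)$ by \eqref{eq:DU}. So every term on the right after the first is $O(N^2\varepsilon)$, and the first is $O(N^3\varepsilon)$. Comparing with \eqref{eq:DU}, we obtain \eqref{eq:split}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Uniqueness.} Two solutions with the same datum are bounded in $H^2$ on each compact subinterval of $I$. They coincide by Proposition \ref{prop:diff}.

\smallskip
\noindent\textbf{Compactness.} Let $u_0^j\to u_0$ in $H^s$. Suppose that $u^j$ solves either \eqref{eq:main}, or \eqref{eq:gal} with $L=L_j\to\infty$, for the datum $u_0^j$. Suppose also that $u^j$ satisfies \eqref{eq:tail} with $C$ independent of $j$. We claim that, for each $T>0$, a subsequence converges in $C([-T,T];H^s)$ to a solution with datum $u_0$.

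If $K\le|n|<2K$, then $\bra n^{2s}\sim K^{2s-3}m_K(n)$. So for dyadic $K_0$, \eqref{eq:tail} gives
\[
\sup_{|t|\le T}\sum_{|n|\ge K_0}\bra n^{2s}|\wh{u^j}(t,n)|^2\les C^2e^{2CT}\sum_{K\ge K_0}K^{2s-3}\norm{u_0^j}_{(K)}^2.
\]
By \eqref{eq:sumK} and the convergence of $u_0^j$ in $H^s$, the right side tends to $0$ as $K_0\to\infty$, uniformly in $j$. By the $H^2$ bound and the equation, each Fourier coefficient of $u^j$ is bounded and Lipschitz in $t$, uniformly in $j$. The Arzel\`a--Ascoli theorem now yields a subsequence that converges in $C([-T,T];H^s)$. Since $\NN:H^2\to H^{-1}$ is continuous, we can pass to the limit in the integrated equation for each Fourier coefficient. This proves the claim.

\smallskip
\noindent\textbf{Existence.} Apply the claim to the solutions of \eqref{eq:gal} with datum $u_0$ and $L\to\infty$, using Proposition \ref{prop:tail}. This gives a solution on every interval $[-T,T]$. By uniqueness these solutions define one solution $u\in C(\R;H^s)$. Passing to the limit in \eqref{eq:tail}, we see that $u$ satisfies \eqref{eq:tail} with the same constant $C$.

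\smallskip
\noindent\textbf{Continuous dependence.} Let $u_0^j\to u_0$ in $H^s$. The corresponding solutions satisfy \eqref{eq:tail} with a common constant. By the claim and uniqueness, every subsequence has a further subsequence that converges to $u$ in $C([-T,T];H^s)$. Hence the whole sequence converges to $u$.

\smallskip
\noindent\textbf{Short-time regularity.} The function in \eqref{eq:result} is $V(t,x)=\eta(t)u(t,x-y(t))$, where $y(t)=20\int_0^t\norm{u(t')}_{L^4}^4dt'$ is $C^1$. It lies in $C([-T,T];H^s)$, because translations act continuously on $H^s$. By Proposition \ref{prop:short}, \eqref{eq:tail} and \eqref{eq:sumK},
\[
\sum_{k\ge5}2^{2sk}\norm{P_kV}_{F_k(T)}^2\les\sum_KK^{2s-3}\sup_{|t|\le T}\norm{u(t)}_{(K)}^2\les C^2e^{2CT}\norm{u_0}_{H^s}^2.
\]
The terms with $k<5$ are finite by the same proposition. Therefore $V\in F^s(T)$, and the proof is complete. \qed

\end{document}
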